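# Paired Images of Reflective Naked Singularities without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray tracing around the Janis-Newman-Winicour (JNW) strongly naked singularity shows that light is reflected and that images come in pairs. We prove that neither effect depends on the JNW metric or on any symmetry. We consider timelike singularities of Kasner type whose exponents may vary with angle and time. If the time exponent is smaller than both tangential exponents, the singularity acts as a mirror, and this threshold is sharp. If there is also no photon sphere, any source moving in a bounded region has, in general position, an even number of images, half of each parity. In a static spacetime the images split into pairs in which one member arrives later and has exactly one more conjugate point. The results cover the JNW metric with $0\le\gamma<1/2$, small time-dependent perturbations of it away from the singularity, and an explicit family of non-spherical Einstein-scalar solutions.

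## I. Introduction

Horizon-scale imaging makes it possible to ask whether a compact object has a horizon at all. A naked singularity surrounded by a photon sphere can closely imitate a black hole. One without a photon sphere, called strongly naked, produces a quite different set of images [1].

The standard example is the JNW solution [2]. Its additional images have been computed for point sources [1, 3, 4] and for accretion disks [5, 6]. Zhang [7] simulated a celestial sphere, a thin disk and an orbiting hot spot at $\gamma=0.4$ and $0.45$. In those simulations each ordinary image track $n^{\mathcal N}$ is accompanied by a reflected track $n^{\mathcal R}$, and the pairing was proposed as a signature of the singularity. Related multiple images have recently been found around regular horizonless objects [8].

These studies, like the multiplicity theorems of Ref. [9], assume spherical symmetry, and they explain the reflection by a centrifugal barrier. A real object is deformed, rotates and changes with time. It has no conserved total angular momentum and no effective potential, so it is unclear whether the signature survives.

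Several known results are close to this question. Regular transparent lenses obey the odd-number theorem [10], whereas a thin lens with a strong density cusp gives an even number of images [11]. Geodesics near conical and cuspidal Riemannian singularities wind around them [12]. That analysis assumes a convex warping function, and the JNW optical metric has a concave one near the singularity. The nearest analogue of reflection is the braking of a particle at the boundary of its allowed region [13]. Mirror-like electromagnetic waves are also known in particular singular backgrounds [14]. To our knowledge, no reflection law or pairing theorem has been proved for naked singularities without symmetry.

We prove both here. Section II states the hypotheses and derives the ray equations. Section III treats the celestial sphere (Theorem 1), a moving hot spot (Theorem 2) and a flare (Theorem 3), and then gives exact non-spherical examples. Section IV contains our conclusions. All arguments are analytic, and we set $G=c=1$.

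## II. Setup

### A. JNW metric

The JNW metric is
$$
ds^2=-\Big(1-\frac{r_c}{r}\Big)^{\gamma}dt^2+\Big(1-\frac{r_c}{r}\Big)^{-\gamma}dr^2+\Big(1-\frac{r_c}{r}\Big)^{1-\gamma}r^2d\Omega^2 .
$$
Light rays depend only on its conformal class. With $r=r_c\cosh^2(z/2)$, it is conformal to
$$
dz^2+d\Omega^2-\frac{4\tanh^{4\gamma}(z/2)}{r_c^2\sinh^2z}\,dt^2 . \tag{1}
$$
As $z\to0$, lengths along the sphere scale as $z^0$ and lengths along the time direction scale as $z^{2\gamma-1}$. Thus $\gamma<1/2$ says that the time direction has the smallest exponent. This is the property we generalise.

### B. Reflective singularities without symmetry

Let the spacetime be $\mathbb R\times(0,\infty)\times S^2$, with coordinates $(t,z,y)$ and a smooth metric. The singularity is the boundary $z=0$, whose points we write as $w=(t,y)$. Put $\mathbf x=(1+z)y\in\mathbb R^3$. Until Section III C, the *length* of a curve is measured with the auxiliary metric $dt^2+d\mathbf x^2$. A *shell* is a region in which $z$ ranges over a compact subinterval of $(0,\infty)$.

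Fix $0<\delta\le1$. The symbol $O(z^\delta)$ denotes a function which, together with its first $w$-derivatives, is bounded by $Cz^\delta$ uniformly in $w$.

**(H1) Kasner form.** For small $z$ the metric is conformal to $dz^2+h_z$, with $h_z$ Lorentzian on $\mathbb R\times S^2$. Over each of finitely many patches covering $S^2$ there is an $h_z$-orthonormal frame $e_0,e_1,e_2$, with $e_0$ timelike, such that:

- the coordinate components of $ze_I$ are $O(z^\delta)$;
- the frame components of $z[e_I,e_J]$ are $O(z^\delta)$;
- $z[\partial_z,e_I]=-\big(P_I{}^J(w)+O(z^\delta)\big)e_J$, where $P=\mathrm{diag}(p_0,P_\perp)$ has a symmetric $2\times2$ block $P_\perp$, and $P$ and its first derivatives are bounded.

The eigenvalues $p_0,p_1,p_2$ of $P$ are the Kasner exponents. This is a timelike version of the behaviour found at quiescent big-bang singularities [15]. We impose no field equations.

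**(H2) The time exponent is the smallest.** For some $\beta>0$,
$$
B(w):=P_\perp(w)-p_0(w)\,\mathbb 1\ \ge\ \beta .
$$

**(H3) No photon sphere.** Along every light ray, $\dot z=0$ implies $\ddot z>0$. No light ray remains in a shell for its entire future or its entire past.

The first part of (H3) is the convex foliation condition of travel-time tomography [16]. It implies that $z$ has at most one critical point on each ray, a minimum. If $\partial_t$ is a Killing vector, the second part follows from the first, because a confined ray would accumulate on a ray of constant $z$.

For the metric (1), $B=(1-2\gamma)\mathbb 1$. The requirement $\delta>0$ distinguishes a singularity from a regular centre: flat space in polar coordinates has $B=\mathbb 1$, but its $ze_1$ does not tend to zero.

### C. Light rays near the singularity

Write the tangent of a null geodesic of $dz^2+h_z$ as
$$
k=\omega\,(e_0+u^ie_i+\zeta\,\partial_z),\qquad |u|^2+\zeta^2=1 .
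$$
We choose the sign of $e_0$ so that $\omega>0$. Either sign satisfies (H1), so what follows applies to both time directions.

For each vector $e$ of an orthonormal frame, the geodesic equation reads
$$
\frac{d}{d\lambda}\,g(k,e)=g\big(k,\,k^\mu[e_\mu,e]\big),
$$
where $\mu$ runs over the four frame vectors. Let a prime denote $d/d\tau$, with $d\tau=\omega\,d\lambda/z$. Then (H1) gives
$$
\frac{\omega'}{\omega}=-p_0\zeta+O(z^\delta),\qquad
\frac{(\omega u)'}{\omega}=-\zeta P_\perp u+O(z^\delta),\qquad
\frac{(\omega\zeta)'}{\omega}=\langle P_\perp u,u\rangle-p_0+O(z^\delta).
$$
Eliminating $\omega$, we obtain
$$
z'=z\zeta,\qquad w'=O(z^\delta),\qquad u'=-\zeta Bu+O(z^\delta),\qquad \zeta'=\langle Bu,u\rangle+O(z^\delta). \tag{2}
$$
The error terms are polynomials in $(u,\zeta)$ with $O(z^\delta)$ coefficients.

The following estimate takes the place of angular momentum conservation.

**Lemma.** *Assume (H1) and (H2). There are $z_1,C>0$ such that every ray segment contained in $z\le\varepsilon\le z_1$ has length at most $C\varepsilon^\delta$. A ray moving inwards in $z\le z_1$ either turns round once and returns to $z=z_1$, or ends at a point $w_0$ of the singularity. In the latter case $|u|^2\le Cz^\delta$ along it.*

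*Proof.* By (2), for $z\le z_1$ with $z_1$ small,
$$
(z^\delta\zeta)'=z^\delta\big(\delta\zeta^2+\langle Bu,u\rangle+O(z^\delta)\big)\ \ge\ \tfrac12\min(\delta,\beta)\,z^\delta . \tag{3}
$$
Since $|z^\delta\zeta|\le\varepsilon^\delta$, integration gives $\int z^\delta d\tau\le C\varepsilon^\delta$. The length bound follows from $|z'|+|w'|\le Cz^\delta$. For small $z_1$ the segment is too short to leave a suitably chosen patch, so one frame suffices.

If $\zeta$ ever vanishes, (3) shows that it is positive afterwards and that the ray returns to $z_1$. Otherwise $\zeta<0$ throughout, and $\tau$ runs to infinity because $z'\ge-z$. Finiteness of $\int z^\delta d\tau$ then forces $z\to0$ and $w\to w_0$.

In that case the error in $\zeta'$ is integrable and $\zeta$ is bounded. Hence $\zeta$ converges and $\int|u|^2d\tau<\infty$, so the limit is $-1$. Therefore
$$
1+\zeta(\tau)=-\int_\tau^\infty\zeta'\,d\tau\le C\int_\tau^\infty z^\delta d\tau\le C'z(\tau)^\delta .
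$$
Finally, $|u|^2\le2(1+\zeta)$. ∎

We call a ray *singular* if it starts or ends at $z=0$.

## III. Observational signatures of reflective naked singularities

### A. Celestial sphere model

We first determine what happens to a ray traced towards the singularity.

**Theorem 1 (reflection law).** *Assume (H1).*

*(a) If (H2) holds, exactly one future-directed ray ends at each point $w_0$ of the singularity, and exactly one starts there. These rays are locally Lipschitz in $w_0$.*

*(b) Under (H2), continue the ray that ends at $w_0$ by the ray that starts at $w_0$. Then all rays, parametrised by length, depend continuously on their initial data.*

*(c) Suppose instead that $B(w_0)$ is invertible with $n_-\ge1$ negative eigenvalues. Then an $n_-$-parameter family of rays ends at $w_0$. If $n_-=2$, observers near $w_0$ see a shadow of positive solid angle.*

*Proof.* (a) By time reversal it suffices to treat incoming rays. For $|u|\le1/2$ we may use $z$ as the parameter, and (2) becomes
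$$
z\frac{dw}{dz}=R_1,\qquad z\frac{du}{dz}=-B(w)u+R_2 .
$$
Here $R_1,R_2$ and their first derivatives in $(w,u)$ are bounded by $Cz^\delta$. Put $B_0=B(w_0)$ and $G=R_2-(B(w)-B_0)u$. The homogeneous solutions $z^{-B_0}u_0$ are unbounded at $z=0$ unless $u_0=0$. So the solutions with bounded $u$ and $w\to w_0$ are exactly those of
$$
w(z)=w_0+\int_0^zR_1\,\frac{ds}{s},\qquad u(z)=\int_0^z\Big(\frac sz\Big)^{B_0}G\,\frac{ds}{s}. \tag{4}
$$

Consider continuous functions on $(0,z_2]$ with $|w-w_0|\le\varrho$ and $|u|\le\varrho$, in the supremum norm. We have $\|(s/z)^{B_0}\|\le(s/z)^\beta$. The right side of (4) therefore changes $w_0$ by at most $Cz_2^\delta$, gives $|u|\le C(z_2^\delta+\varrho^2)$, and has Lipschitz constant at most $C(z_2^\delta+\varrho)$. Choosing first $\varrho$ and then $z_2$ small makes it a contraction of this set. By the Lemma, every ray ending at $w_0$ belongs to the set when $z_2$ is small. This proves existence and uniqueness.

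As a map on $(w-w_0,u)$, the contraction is Lipschitz in $w_0$, because the $w_0$-derivative of the kernel is bounded by $C|\ln(s/z)|(s/z)^\beta$. Its fixed point is therefore Lipschitz in $w_0$ too.

(b) Only continuity at a singular ray needs proof. Let the initial data of rays $\gamma_j$ converge to those of a ray ending at $w_0$. For each $\varepsilon$, the $\gamma_j$ with large $j$ follow that ray down to $z=\varepsilon$. By the Lemma, their portions below $\varepsilon$ have length at most $2C\varepsilon^\delta$, whether or not they hit the singularity. They then rise to $z_1$, where their positions and directions lie in a compact set.

Take any limit of these exit data and trace it backwards. The limit ray cannot turn round at positive $z$, for then the $\gamma_j$ would turn at nearly the same height. It is therefore an outgoing singular ray. Its starting point is within a constant times $\varepsilon^\delta$ of $w_0$ for every $\varepsilon$, and so equals $w_0$. By (a) the limit is unique. Since the portions below $\varepsilon$ are uniformly short, the length parametrisations converge as well.

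(c) Keep (4) on the positive spectral subspace of $B_0$. On the negative subspace replace it by
$$
u_-(z)=\Big(\frac{z_2}{z}\Big)^{B_0}u_*-\int_z^{z_2}\Big(\frac sz\Big)^{B_0}G_-\frac{ds}{s},\qquad |u_*|\le\varrho/2 .
$$
The kernel again decays, so the same contraction argument applies. It gives a different ray ending at $w_0$ for each $u_*\in\mathbb R^{n_-}$ in this ball.

If $B(w_0)<0$, then near $w_0$ and for small $z$,
$$
(|u|^2)'=-2\zeta\langle Bu,u\rangle+O(z^\delta)<0\qquad\text{when }|u|=\tfrac12,\ \zeta<0 .
$$
A past-directed inward ray with $|u|<1/2$ thus stays in this cone. Then $z$ decays exponentially in $\tau$, so $w$ remains near $w_0$ and the ray reaches the singularity. ∎

Assume (H1)–(H3) from now on, and fix an observation event $o$. For a direction $\mathbf n$ on the sky, let $\Gamma(\ell\mathbf n)$ be the point at length $\ell$ on the past ray from $o$, continued as in Theorem 1(b). This defines a continuous map
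$$
\Gamma=(t,\mathbf x):\ \mathbb R^3\longrightarrow\mathbb R\times\{|\mathbf x|\ge1\}. \tag{5}
$$

By (H3), each ray turns or bounces at most once and then has $z\to\infty$. Given $R>z(o)$, each ray passes $z=R$ at some finite length. Neighbouring rays do the same, and none of them comes back. Compactness of the sky gives
$$
|\mathbf x(v)|\to\infty\quad\text{as }|v|\to\infty . \tag{6}
$$

**Corollary (no shadow).** *For almost every $o$, only finitely many directions on the sky lead to the singularity.*

*Proof.* Let $\Xi(w_0,z)$ be the event at height $z$ on the ray leaving $w_0$. By Theorem 1(a), $\Xi$ is a locally Lipschitz map between four-manifolds. By the area formula, almost every $o$ has finitely many preimages in each compact set. These preimages correspond to the singular directions at $o$, and by (6) they lie in a compact set. ∎

A celestial sphere placed outside such an observer therefore fills the whole sky except for finitely many points.

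### B. Hot spot model

Let a point source follow a smooth timelike worldline $(t,\mathbf c(t))$, $t\in\mathbb R$, with $\mathbf c$ bounded. The motion need not be circular, planar or geodesic. An *image* is a light ray from this worldline to $o$. Its *parity* is $+$ or $-$ according as it preserves or reverses the orientation of the source.

The source is in *general position* if its worldline avoids $o$, the caustic of $o$, and the singular rays through $o$ together with their continuations.

**Theorem 2 (even-number theorem).** *Assume (H1)–(H3). A source in general position has finitely many images, and the numbers with positive and negative parity are equal:*
$$
N_+=N_- .
$$
*For almost every $o$, almost every small displacement $\mathbf c\to\mathbf c+\mathbf d$ puts the source in general position.*

*Proof.* Using (5), define
$$
\Psi_\lambda(v)=\mathbf x(v)-\lambda\,\mathbf c\big(t(v)\big),\qquad 0\le\lambda\le1 .
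$$
This is a continuous homotopy of maps $\mathbb R^3\to\mathbb R^3$. It is proper, by (6) and the boundedness of $\mathbf c$. Since $|\Psi_0|\ge1$, the map $\Psi_0$ has no zeros. Hence $\deg\Psi_1=\deg\Psi_0=0$.

In general position the zeros of $\Psi_1$ are exactly the images, and $\Psi_1$ is smooth near each of them. At such a zero,
$$
d\Psi_1=(d\mathbf x-\dot{\mathbf c}\,dt)\circ d\Gamma ,
$$
and the first factor has the source velocity $U_s$ as its kernel. Up to one fixed overall sign, $\det d\Psi_1$ thus has the sign of $\mathrm{vol}(U_s,k,J_1,J_2)$. Here $J_1,J_2$ are the Jacobi fields obtained by varying the direction on the sky.

This volume vanishes exactly on the caustic. Elsewhere its sign is the orientation of $J_1,J_2$ on the screen of the source, which is the parity. So the zeros are isolated, and by properness they are finite in number. Their signed count is the degree, which is zero.

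For the last statement, take $o$ as in the Corollary. A displacement $\mathbf d$ can fail only if it is a critical value of $\Psi_1$, is $\Psi_1(0)$, or lies on the $\Psi_1$-image of one of finitely many singular rays. The first set has measure zero by Sard's theorem, and the last is a finite union of locally rectifiable curves. ∎

A source that is visible at all is therefore seen at least twice. Applied to the individual particles of a disk, the theorem gives each of them an even number of images, before any occultation is taken into account.

### C. Flare model

In a static spacetime we can say how the images pair up. Suppose that the metric is conformal to $-dt^2+\bar g$, where the optical metric $\bar g$ is independent of $t$. Suppose also that $\bar g$ is complete at $z=\infty$, as it is in an asymptotically flat spacetime.

The images of a flare at a spatial point $s$, seen from a spatial point $o$, are the $\bar g$-geodesics joining $s$ to $o$. Each has a travel time $T$, equal to its $\bar g$-length. It also has a Morse index $\mu$, the number of conjugate points on it counted with multiplicity. Its parity is $(-1)^\mu$.

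By time reversal and Theorem 1(a), all singular rays with end point over a given $y\in S^2$ project to a single geodesic. General position now means that $o$ and $s$ are distinct, are not conjugate, and do not lie on a common singular geodesic.

**Theorem 3 (pairing).** *In a static spacetime as above satisfying (H1)–(H3), the images of a source in general position can be partitioned into pairs $(\mathcal N,\mathcal R)$ with*
$$
\mu_{\mathcal R}=\mu_{\mathcal N}+1,\qquad T_{\mathcal R}>T_{\mathcal N}. \tag{7}
$$

We replace the singularity by a repulsive wall and then move the source behind the wall, where nothing can be seen. Soft walls are familiar from billiard problems [17]. The displacement argument is modelled on vanishing theorems in symplectic topology [18].

*Proof.* **Step 1: the wall.** By Theorem 2 there are finitely many images. Choose $\varepsilon$ so small that $o$, $s$ and all images lie in $z>\varepsilon$, and choose $R>\max(z(o),z(s))$.

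Near the sphere $z=\varepsilon$ write $\bar g=d\nu^2+\sigma_\nu$, where $\nu$ is the signed distance from that sphere. By (H3), $\partial_\nu\sigma_\nu>0$. For small $\kappa$, replace the region $z\le\varepsilon$ by the ball $D=\{-3\kappa\le\nu\le0\}$ with metric
$$
d\nu^2+\chi\,\sigma_\nu+(1-\chi)(\nu+3\kappa)^2d\Omega^2 .
$$
Here $\chi(\nu)$ rises smoothly from $0$ for $\nu\le-2\kappa$ to $1$ for $\nu\ge-\kappa$. For small $\kappa$ we have $\sigma_\nu>(\nu+3\kappa)^2d\Omega^2$ in the transition region, so the angular metric increases strictly with $\nu$. Consequently $W=\frac12(\nu+3\kappa)^2$ is smooth and strictly convex on $D$. The resulting manifold $Y$ is complete and diffeomorphic to $\mathbb R^3$.

Choose a smooth potential $V$ that vanishes outside $D$, equals $1$ for $\nu\le-\kappa$, and is a function of $\nu$ with $V'<0$ on $(-\kappa,0)$. Consider trajectories of $\nabla_\tau\dot q=-\nabla V$, with energy $E=\frac12|\dot q|^2+V$, that run from $o$ to a point $a\in D\cup\{z\le R\}$ in time $T$.

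By (H3), such a trajectory visits $D$ at most once. Outside $D$ it consists of at most two geodesic segments in the shell $\varepsilon\le z\le R$, and their lengths are uniformly bounded by compactness. Inside $D$,
$$
\ddot W\ge c|\dot q|^2+(\nu+3\kappa)|V'|,\qquad |\dot W|\le C\sqrt E .
$$
If $\frac12\le E\le\frac34$, then at each instant either $|\dot q|^2\ge\frac12$ or $\frac14\le V\le\frac34$. In both cases $\ddot W$ has a positive lower bound. Integrating, we obtain constants $C_1,T_0$, independent of $a$, such that
$$
\int_0^T|\dot q|^2d\tau\le C_1\sqrt E\quad\text{if }E\ge\tfrac12,\qquad\qquad T\le T_0\quad\text{if }\tfrac12\le E\le\tfrac34 . \tag{8}
$$

**Step 2: the wall creates no images.** A trajectory with $E=\frac12$ stays in $\nu>-\kappa$, where the metric is unchanged. Let $\varpi$ be its speed tangent to the spheres of constant $\nu$. Inside $D$,
$$
\ddot\nu\ge c_\varepsilon\varpi^2,\qquad \Big|\frac{d\varpi^2}{d\tau}\Big|\le C_\varepsilon|\dot\nu|\,\varpi^2 ,
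$$
with constants independent of $\kappa$. Since $\nu$ is convex in $\tau$, its total variation is at most $2\kappa$. So for small $\kappa$, $\varpi$ changes by at most a factor of two. A visit of duration $\Delta$ also satisfies $c_\varepsilon\varpi_{\min}^2\Delta^2/8\le\kappa$. The entry and exit points are therefore at most $C'_\varepsilon\sqrt\kappa$ apart. We take $\kappa$ so small that their angular separation is less than $\varepsilon$.

Suppose that, for a sequence $\varepsilon\to0$, some trajectory of energy $\frac12$ from $o$ to $s$ met $D$. Along a subsequence, its two outer segments would converge to singular geodesics through $o$ and through $s$. By the Lemma these have the same end point on $S^2$, so they coincide, contrary to general position.

We may thus fix $\varepsilon$ and $\kappa$ so that the trajectories of energy $\frac12$ from $o$ to $s$ are exactly the images.

**Step 3: a functional with vanishing homology.** Take $T_1>\max(T_0,4C_1+4)$. Let $f(T)$ be smooth and convex, zero for $T\le T_1$, strictly increasing for $T>T_1$, and of quadratic growth. For $H^1$ paths $q:[0,1]\to Y$ from $o$ to $a\ne o$, and for $T>0$, put
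$$
\mathcal A_a(q,T)=\int_0^1\Big[\frac{|q'|^2}{2T}+T\Big(\frac12-V(q)\Big)\Big]dx+f(T).
$$
On each sublevel set, $T$ is bounded above and away from zero, and $q$ is bounded in $H^1$. The Palais–Smale condition then holds by the standard argument: extract a subsequence on which $T$ converges and $q$ converges uniformly, and test the derivative on differences of paths (see [19] for the case of loops).

The critical points are the trajectories of duration $T$ and energy $E=\frac12+f'(T)$. Their critical values are
$$
\mathcal A_a=\int_0^T|\dot q|^2d\tau-Tf'(T)+f(T).
$$
There are two cases.

- If $T\le T_1$, then $E=\frac12$. By (8), $T\le T_0$, and so $\mathcal A_a\ge\mathrm{dist}(o,a)^2/T_0$.
- If $T>T_1$, then (8) forces $E>\frac34$, so that $E-\frac12>\frac14\sqrt E$. Convexity gives $f\le(T-T_1)f'$. Hence $\mathcal A_a\le C_1\sqrt E-T_1(E-\frac12)\le-\sqrt E$.

Now move $a$ from $s$ to the centre of $D$ along an arc in $D\cup\{z\le R\}$ that avoids $o$. Along the arc, some fixed interval $[-c_0,c_0]$ contains no critical value.

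Identify $Y$ with $\mathbb R^3$, and identify the domains for different end points by $q(x)\mapsto q(x)+x(a'-a)$. Call the common domain $\mathcal P$. The functionals depend continuously on $a$, uniformly on sublevel sets. For $a'$ near $a$ we therefore have
$$
\{\mathcal A_a\le-c_0\}\subset\{\mathcal A_{a'}\le-c_0/2\}\subset\{\mathcal A_a\le0\}\subset\{\mathcal A_{a'}\le c_0/2\}.
$$
By the deformation lemma, each composite of two successive inclusions is a homotopy equivalence. It follows that $H_*(\mathcal P,\{\mathcal A_a\le0\})$, taken with $\mathbb Z_2$ coefficients, is constant along the arc.

At the centre $V=1$, so no trajectory of energy $\frac12$ arrives there. There are then no nonnegative critical values, and the relative homology vanishes. Hence
$$
H_*\big(\mathcal P,\{\mathcal A_s\le0\}\big)=0 . \tag{9}
$$

**Step 4: the pairs.** By Step 2, the critical points of $\mathcal A_s$ with positive value are the images, and their values are their travel times. Near each of them,
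$$
\mathcal A_s=\frac1{2T}\int_0^1|q'|^2dx+\frac T2 .
$$
At the critical point the Hessian has no mixed $q$–$T$ terms and is positive in $T$. By the Morse index theorem, the critical point is nondegenerate of index $\mu$. Passing its level attaches a $\mu$-cell [20].

Follow $H_*(\{\mathcal A_s\le b\},\{\mathcal A_s\le0\})$ as $b$ increases from zero. By the long exact sequence, each $\mu$-cell either creates a class of degree $\mu$ or kills a class of degree $\mu-1$. Cells at the same level are attached together to the lower sublevel set, so a class can be killed only at a level strictly above its creation. By (9), every class is eventually killed.

In each degree, match the $i$th creation with the $i$th killing, as in the pairing of critical values in Ref. [21]. This partitions the images into pairs satisfying (7). ∎

Equation (7) is the form that the pairing of $n^{\mathcal N}$ with $n^{\mathcal R}$ takes when no symmetry is available to define $n$. It implies
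$$
\sum_{\text{images}}x^\mu=(1+x)\,Q(x),
$$
where $Q$ has nonnegative integer coefficients. For a regular lens the right side is $1+(1+x)Q(x)$. In particular, every image that is a local minimum of the travel time has its own later saddle image. The last pulse of a flare has always passed through a conjugate point.

### D. Exact non-spherical model

We now verify the hypotheses for exact solutions of $R_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi$. The static axisymmetric solutions have the Weyl form [22]
$$
ds^2=-e^{2U}dt^2+e^{-2U}\big[e^{2\hat k}(d\rho^2+dZ^2)+\rho^2d\phi^2\big].
$$
Here $U$ and $\varphi$ are harmonic in flat space, and $\hat k=\hat k[U]+\hat k[\varphi]$, where
$$
\partial_\rho\hat k[\psi]=\rho(\psi_\rho^2-\psi_Z^2),\qquad \partial_Z\hat k[\psi]=2\rho\,\psi_\rho\psi_Z .
$$

Put $\rho=m\sinh z\sin\theta$, $Z=m\cosh z\cos\theta$ and $\Lambda=\ln\tanh(z/2)$. The functions
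$$
\psi_0=\Lambda,\qquad \psi_1=(1+\Lambda\cosh z)\cos\theta
$$
are the harmonic monopole and dipole. Differentiation verifies that
$$
\hat k[\psi_0]=\frac12\ln\frac{\sinh^2z}{\cosh^2z-\cos^2\theta},\qquad
\hat k[\psi_1]=\hat k[\psi_0]-\frac12F\sin^2\theta,
$$
where $F=1+2\Lambda\cosh z+\Lambda^2\sinh^2z$. Choose
$$
\begin{pmatrix}U\\ \varphi\end{pmatrix}
=\sqrt{1-\eta^2}\begin{pmatrix}\gamma\\ \sqrt{1-\gamma^2}\end{pmatrix}\psi_0
+\eta\begin{pmatrix}\sqrt{1-\gamma^2}\\ -\gamma\end{pmatrix}\psi_1 .
$$
The two column vectors are orthonormal, so the cross terms in $\hat k$ cancel. With $b=\frac12\eta^2F\sin^2\theta$, the metric is
$$
ds^2=-e^{2U}dt^2+m^2e^{-2U}\sinh^2z\,\big[e^{-2b}(dz^2+d\theta^2)+\sin^2\theta\,d\phi^2\big]. \tag{10}
$$
It is asymptotically flat and regular on the axis. For $\eta=0$ it is the JNW metric with $r_c=2m$. For $0<|\eta|<1$ the level surfaces of $U$ and $\varphi$ differ, so it is not spherically symmetric.

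**Proposition.** *The metric (10) satisfies (H1)–(H3) whenever*
$$
\gamma\ge0,\qquad \gamma+|\eta|+\eta^2<\tfrac12 . \tag{11}
$$

*Proof.* The metric is conformal to
$$
dz^2+d\theta^2+e^{2b}\sin^2\theta\,d\phi^2-e^{2\alpha}dt^2,\qquad \alpha=2U+b-\ln(m\sinh z).
$$
As $z\to0$, $\Lambda=\ln z+\text{const}+O(z^2)$. The exponents are therefore
$$
p_1=0,\qquad p_2=\eta^2\sin^2\theta,\qquad
p_0=2\gamma\sqrt{1-\eta^2}+2\eta\sqrt{1-\gamma^2}\cos\theta+\eta^2\sin^2\theta-1 .
$$
By (11), $\max p_0<0$, which is (H2).

To obtain a frame that is smooth at the poles, let $\hat e_i$ be a local orthonormal frame on the round sphere. Define $\mathsf Rv=\langle\partial_\phi,v\rangle\partial_\phi$, a smooth symmetric map with eigenvalues $0$ and $\sin^2\theta$. Set
$$
e_0=e^{-\alpha}\partial_t,\qquad e_i=\exp\big(-\tfrac12\eta^2F\,\mathsf R\big)\hat e_i .
$$
The $z$-commutators give $P_\perp=\eta^2\mathsf R$, with error $O(z)$. The frame components and the tangential commutator coefficients, with their first derivatives, are bounded by $Cz^{-2\eta^2}|\ln z|^2$. Since $\eta^2<1/4$, (H1) holds with $\delta=1/2$.

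At a point where a ray has $\dot z=0$, $\ddot z$ is a positive multiple of
$$
-\alpha_z\,u_\theta^2-(\alpha_z-b_z)\,u_\phi^2 .
$$
We show that $\alpha_z$ and $\alpha_z-b_z$ are both negative.

First, $\sinh z\,\partial_z\psi_0=1$ and $\sinh z\,\partial_z\psi_1=H\cos\theta$, where $H=\cosh z+\Lambda\sinh^2z$. Because $-\Lambda=\mathrm{artanh}(1/\cosh z)$, we have $H_z=2\sinh z\,(1+\Lambda\cosh z)<0$. So $H$ decreases from $1$ to $0$.

Second, $|\Lambda|\sinh z=|\Lambda|/\sinh|\Lambda|\le1$, and hence
$$
\sinh z\,F_z=2\cosh z\,(1+\Lambda^2\sinh^2z)+4\Lambda\sinh^2z\le4\cosh z .
$$
Combining these bounds,
$$
\sinh z\,(\alpha_z-b_z)\le2\gamma+2|\eta|-\cosh z,\qquad
\sinh z\,\alpha_z\le2\gamma+2|\eta|-(1-2\eta^2)\cosh z .
$$
Both right sides are negative by (11). As the metric is static, (H3) follows. ∎

All three theorems thus apply to (10), including the JNW metric for every $0\le\gamma<1/2$.

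Theorems 1 and 2 also apply to rotating or time-dependent perturbations of these metrics that are supported in a shell and are small in $C^1$, uniformly in $t$. Such perturbations leave (H1) and (H2) untouched. On each shell, compactness gives a constant $c>0$ such that rays parametrised by $t$ have $\ddot z\ge c$ whenever $|\dot z|\le c$. This inequality survives the perturbation with a smaller $c$, and it implies both parts of (H3).

## IV. Conclusions

The reflection seen in JNW simulations is governed by one local inequality, $p_0<\min(p_1,p_2)$. When it holds at a singularity of the Kasner form (H1), the singularity is a mirror, whatever its shape or time dependence. When $p_0$ exceeds both tangential exponents, the singularity casts a shadow. The value $\gamma=1/2$ is the spherical case of this threshold.

In the absence of a photon sphere, the mirror forces the images of a source to occur in equal numbers of each parity. In the static case each image belongs to a pair with consecutive Morse indices and a definite order of arrival. Regular objects can also produce additional pairs [8], but their total number of images is odd [10]. The distinguishing feature is therefore that no image is left unpaired.

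The theorems count light rays in geometrical optics, and they do not account for absorption or detection limits. They do not fix the number of pairs, which may be zero, or the brightness of the images. The ordering (7) has been proved only for static spacetimes, and its extension to rotating ones remains open.
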